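\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\htop}{h_{\mathit{top}}}
\newcommand{\hniel}{h_{\mathit{niel}}}

\title{Entropy-minimising models relative to a trellis\\ from a pair of dual graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Collins identifies the Nielsen entropy of a well-formed trellis type with the infimum of topological entropy over the type, and describes when the infimum is attained. We give a simpler proof. The exact and the approximate minimisers come from one construction: the map is fitted, in the sense of Smale, to a graph whose edges cover the unstable curves and whose dual edges cover the stable curves. The necessity of the condition for attainment follows from a direct count of orbits.
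\end{abstract}

\section{Introduction}

For a diffeomorphism of a compact surface, Nielsen--Thurston theory gives the least topological entropy in the isotopy class and computes it from a map of a graph \cite{FLP,BH}. One can ask the same question relative to a \emph{trellis}, a compact part of the stable and unstable manifolds of some periodic saddles. There is again a lower bound, the Nielsen entropy \cite{C99,C04}. It need not be attained, because the saddles must stay hyperbolic and so keep stretching every curve that crosses their stable manifolds.

Collins \cite{C05} proved that the bound is sharp and found the condition under which it is attained. His approximate minimisers are reached through nine successive enlargements of the trellis. The argument uses regular domains, alpha chains, blow-ups of periodic orbits and the algorithm of \cite{C04} for graph representatives, and the necessity of the condition is proved by pruning. We know of no other proof. Related models obtained by pruning appear in \cite{dCH,Men}.

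The proof given here needs none of these tools. We pull the stable curves back until no new isotopy class of arc appears, take the dual graph, and add the unstable curves to it. Smale's fitting construction turns this graph into a uniformly hyperbolic diffeomorphism whose entropy is read from a matrix. The only adjustment is at the saddles, where one strand of the image must be moved onto the unstable curve. If the move is delayed for many steps, it costs little entropy. If all extensions are minimal, the strand already follows the unstable curve and the move costs nothing. For the converse, a removable bigon serves to tell additional orbits from forced ones.

Fitting is due to Smale \cite{Sm} and Shub and Sullivan \cite{SS}; Wang and Wilkinson \cite{WW} have recently used it to minimise entropy in dimension four. Waiting for the classes of iterated arcs to stabilise is in the spirit of Handel \cite{Han}. The resulting graph, with its control edges, plays the part of Collins's graph representative, and the use of a length function to bound the cost of a late transition comes from \cite{C05}. Our existence proofs apply to reducible types as well as irreducible ones.

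\section{Trellises, arcs and graphs}

\subsection{Trellises and extensions}\label{sec:def}

Throughout, $M$ is a compact connected surface and diffeomorphisms are $C^r$, with $1\le r\le\infty$. \emph{Uniformly hyperbolic} means that the chain recurrent set is hyperbolic. We write $\rho$ for spectral radius.

\begin{definition}[Trellis]
Let $P$ be a finite invariant set of hyperbolic saddles of $f$. A \emph{trellis} $T=(U,S)$ consists of finite unions of compact arcs $U$ and $S$ in the unstable and stable manifolds of $P$, each containing $P$, with $f^{-1}(U)\subset U$ and $f(S)\subset S$. It is \emph{well-formed} if each component of $U\cup f(S)$ meets $P$. The \emph{type} $[f;T]$ is the class of $(f;T)$ under conjugacy and \emph{isotopy relative to $T$}, that is, isotopy through diffeomorphisms having $T$ as a trellis.
\end{definition}

As in \cite{C05}, $T$ is transverse, the ends of $S$ lie on $U$, and the ends of $U$ do not lie on $S$. We assume that $T$ is well-formed, and use this only as follows.
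\begin{itemize}
\item[(W)] Every component of $U$ meets $S$, and every component of $S$ meets $f^{-1}(U)$.
\end{itemize}
The curve $U$ cuts $S$ into \emph{stable segments}, and $U\cup S$ cuts $M$ into \emph{regions}. A \emph{bigon} is a disc region with one stable and one unstable side. Put $S_n=f^{-n}(S)$, $W^S=\bigcup_n S_n$ and $W^U=\bigcup_n f^n(U)$. The points on the orbits of $U\cap S$ are \emph{marked}. They all lie in $S\cup f^{-1}(U)$.

\begin{definition}[Minimal extension]
An \emph{extension} is a trellis for $f$ lying between $T$ and some $(f^n(U),S_n)$. It is \emph{minimal} if it is topologically transverse and each of its bigons contains a marked point.
\end{definition}

This is the formulation by bigons given in \cite{C05}.

Sliding the ends of $U$ without crossing $S$ does not change the type. Let $U^0$ be obtained by trimming each component of $U$ back to its outermost marked points. We take $U$ to be $U^0$ with a \emph{stub} added at each end, so short that it meets the finitely many curves under discussion only at its base. The free end of a stub is a \emph{tip}.

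We also fix a continuous \emph{level} function on each branch. It increases from $0$ at $P$, and $f$ doubles it on unstable branches and halves it on stable ones.

Let $X$ be the compact surface obtained by cutting $M$ along $U$. The stable segments are disjoint cross-cuts of $X$, and $f$ induces a map of the pair $(X,S)$, which we still call $f$.

\begin{definition}[Nielsen entropy \cite{C99,C01}]
Let $g$ be a map of a pair $(Z,W)$. Fixed points $x,y$ of $g^n$ are \emph{equivalent} if there are paths $\alpha_j$ from $g^j(x)$ to $g^j(y)$, $j\in\mathbb Z/n$, all meeting $W$ for the same set $J$ of parameters, such that $g\circ\alpha_j$ is homotopic to $\alpha_{j+1}$ with ends fixed and with $J$ kept in $W$. A class is \emph{related to $W$} if $J$ can be non-empty. The \emph{Nielsen entropy} $\hniel$ of $[f;T]$ is the exponential growth rate of the number of classes of non-zero index for $f$ on $(X,S)$.
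\end{definition}

Our estimates hold whether or not classes related to $W$ are counted. The Nielsen entropy is unchanged by homotopies of pairs, and by deformation retractions preserving $W$ and its complement \cite{C99,C01}. Every class contains a periodic point, and the periodic points of a uniformly hyperbolic map grow at the rate $\htop$. Hence
\begin{equation}\label{eq:lower}
\hniel\le\htop(F)\quad\text{for every uniformly hyperbolic $F$ in the type.}
\end{equation}

The term \emph{irreducible} is used in \cite{C05} in the sense of \cite{C04}. We need only two properties which \cite{C05} draws from it, and take them as our definition.
\begin{itemize}
\item[(I1)] No essential subsurface of a region has negative Euler characteristic and is periodic up to isotopy relative to $T$.
\item[(I2)] For every map in the type, each orbit in $P$ is joined to each orbit in $P$, itself included, by a chain of topological crossings of unstable with stable branches.
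\end{itemize}

\subsection{Arcs and the graph map}\label{sec:graph}

Fix a finite set $Y\subset U\setminus S$ of \emph{pins}, containing the tips, with $f(Y)\cap U\subset Y$. Except in Section~\ref{sec:exact}, $Y$ is just the set of tips.

An \emph{arc} of $S_n$ is the closure of a component of $S_n\setminus U$ that is not in $S$. It is a cross-cut of a region. It is \emph{inessential} if it cuts off a disc whose remaining boundary lies in $U\setminus Y$. Two arcs in a region are \emph{parallel} if they cut off a rectangle whose other sides lie in $U\setminus Y$.

\begin{lemma}\label{lem:stable}
After an isotopy of $f$ relative to $T$, there is $N$ such that $(U,S_{N+1})$ is minimal and every essential arc of $S_{N+1}$ is parallel to an arc of $S_N$. If all extensions are minimal, no isotopy is needed and $N$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
The trellis $(U,S_0)$ is minimal. Suppose that $(U,S_n)$ is. Replacing $f$ by $f\circ h$, where $h$ is isotopic to the identity with support off $S_n\cup f^{-1}(U)$, leaves $S_0,\dots,S_n$ unchanged and moves $S_{n+1}$ by $h^{-1}$. Make $S_{n+1}$ transverse to $U$ in this way.

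An unmarked bigon of $(U,S_{n+1})$ misses $S_n$ and $f^{-1}(U)$, for otherwise it or its image would be an unmarked bigon of $(U,S_n)$. So such bigons can be removed one at a time, and $(U,S_{n+1})$ becomes minimal. The number of disjoint, essential, non-parallel arcs is bounded, so only finitely many steps produce a new parallel class.
\end{proof}

Let $\Sigma$ consist of the stable segments and the essential arcs of $S_N$. It cuts $X$ into \emph{pieces}. An arc of $S_{N+1}$ inside a piece is inessential or parallel to an arc on the boundary of that piece. So each piece has a \emph{core}: a component of the complement of $S_{N+1}$ onto which the piece retracts, and which adjoins every stable segment and every pin on its boundary. (In a rectangle between parallel arcs there are several, and we choose one.)

Let $\Gamma\subset X$ be the graph dual to $\Sigma$, with one vertex in each core. If the core is not a disc, the vertex is \emph{fat}: it is a compact subsurface onto which the core retracts. Each half-edge runs from a vertex to a side of the piece, crosses once each arc of $S_{N+1}$ that separates them, and crosses no other. Edges dual to stable segments are \emph{control edges}, and the rest are \emph{free}.

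Following $f$ by the retraction onto $\Gamma$ gives a map $g\colon\Gamma\to\Gamma$. The edge path $g(e)$ lists the members of $\Sigma$ crossed by $f(e)$, and control edges map to control edges. Let $B$ be the transition matrix of $g$. A path in $\Gamma$ is \emph{reduced} if it forms no bigon with $\Sigma$.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[(i)] The map $f$ sends each member of $\Sigma$ into a member of $\Sigma$. So each $g(e)$ contains an edge, and each $g^N(e)$ contains a control edge.
\item[(ii)] If $\gamma$ is reduced and has no control edges, then $g(\gamma)$ is reduced.
\item[(iii)] The map $g$ is injective on the fundamental group of each fat vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma$ be an inessential arc of $S_N$, cutting off a disc $\Delta$. There is no marked point inside $\Delta$ and no tip on its boundary. If $f(U)$ entered $\Delta$, it would enter and leave through $\sigma$, and $(U,S_{N+1})$ would have an unmarked bigon. So $f^{-1}(\sigma)$ is a single arc, cutting off $f^{-1}(\Delta)$. It is inessential because $f(Y)\cap U\subset Y$.

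(ii) By construction, $\gamma$ forms no bigon with $S_{N+1}$. Suppose that $f(\gamma)$ forms a bigon $\Delta\subset X$ with $\Sigma$, and put $E=f^{-1}(\Delta)$. Then $E$ misses $f^{-1}(U)$. It also misses $S$, since a component of $S$ meeting $E$ could not cross $\gamma$ and would lie in $E$, contrary to (W). So $E$ contains no marked point, and hence no tip.

If $U$ met $E$, there would be an unmarked bigon of $(U,S_{N+1})$ inside $E$. Thus $E\subset X$ is a bigon between $\gamma$ and $S_{N+1}$, a contradiction. When $\gamma$ is not simple, the same argument is made in the universal cover of $M\setminus f^{-1}(U)$.

(iii) Argue as in (ii) with a disc bounded by the image of a boundary curve of the vertex.
\end{proof}

\subsection{Nielsen entropy}

A $\pi_1$-injective embedding of a compact surface, other than a disc, in itself is isotopic to a diffeomorphism, since its complement consists of collars. So $f$ induces a mapping class $\psi$ on the union of the periodic fat vertices. To it we apply the following classical result, which is trivial when (I1) holds.

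\begin{theorem}[Nielsen--Thurston theory]\label{thm:NT}
Let $\psi$ be a mapping class of a compact surface, each of whose components has boundary. Let $\lambda_\psi$ be the largest dilatation per iterate of its pseudo-Anosov pieces, or $1$ if there are none. The Nielsen numbers of $\psi^n$ have growth rate $\log\lambda_\psi$, and $\psi$ has a uniformly hyperbolic representative with repelling boundary and entropy $\log\lambda_\psi$.
\end{theorem}

The first assertion is in \cite{Jiang}. The representative comes from Thurston's canonical form \cite{FLP} in the usual way: apply the derived-from-Anosov construction to the pseudo-Anosov pieces, compose the periodic pieces with an invariant gradient flow, and make the boundary and reducing curves repelling.

Put $\lambda=\max\{1,\rho(B),\lambda_\psi\}$.

\begin{lemma}\label{lem:nielsen}
We have $\log\lambda\le\hniel$.
\end{lemma}

\begin{proof}
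The pair $(X,S)$ retracts onto $(\Gamma,W)$, where $W=\Gamma\cap S$. So we count classes for $g$, taken to be linear on edges and to map fat vertices into the interiors of fat vertices.

Suppose that a fixed point $x$ of $g^n$ is equivalent to another point or related to $W$. Let $\beta_j$ be the reduced form of $\alpha_j$ up to its first meeting with $W$. By Lemma~\ref{lem:graph}(ii), $g(\beta_j)$ equals $\beta_{j+1}$ up to control edges at the end. So the iterates of $\beta_0$ contain boundedly many free edges.

If $\rho(B)>1$, take an irreducible block of $B$ with this spectral radius. Its closed itineraries give periodic points of index $\pm1$, with growth rate $\log\rho(B)$. Discard the boundedly many whose itinerary always takes the outermost available edge of the block on one side. For any other point, each one-sided neighbourhood has an iterate containing a whole edge of the block. So $\beta_0$ cannot exist, and the point is a class by itself.

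Now let $x$ lie in a fat vertex $C$, and suppose that $\beta_0$ leaves $C$, first by the edge $e$. Let $\beta$ be the part of $\beta_0$ before $e$. Let $c$ be the part of $g^n(e)$ before it leaves $C$, as it does by Lemma~\ref{lem:graph}(i). Then $g^n(\beta)\,c\simeq\beta$ in $C$, so two points with the same $e$ are equivalent within $C$. Hence all but boundedly many Nielsen classes of $g^n|_C$ are classes of $g^n$, and Theorem~\ref{thm:NT} gives $\log\lambda_\psi\le\hniel$.
\end{proof}

\section{Fitted diffeomorphisms}

\subsection{Dual graphs}

Let $H$ be a finite graph in the interior of $M$. A \emph{dual graph} $G$ has a vertex in each face of $H$, fat if the face is not a disc, and an edge $e$ crossing each edge $e^*$ of $H$ once. A \emph{half-edge} runs from a vertex to one of these crossings.

\begin{lemma}[Fitting]\label{lem:fit}
Suppose that the fat vertices of $G$ are those of $\Gamma$, and that
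\begin{enumerate}
\item[(a)] $U$ is a union of edges of $G$, and $S$ is a union of half-edges of $H$;
\item[(b)] $f(G)$ meets $H$ in finitely many crossings, none at a vertex of either graph;
\item[(c)] on each half-edge in $U$ or $S$ whose vertex is its end nearer to $P$, the level varies by a factor less than $\sqrt2$.
\end{enumerate}
Put $A_{ab}=\#\bigl(f(a)\cap b^*\bigr)$ for edges $a,b$ of $G$. Then $f$ is isotopic relative to $T$ to a uniformly hyperbolic diffeomorphism with entropy $\log\max\{1,\rho(A),\lambda_\psi\}$.
\end{lemma}

\begin{proof}
After a small isotopy the crossings in (b) are transverse. Choose a flow $\phi_t$ with a source at each vertex of $H$, a sink at each vertex of $G$, and a saddle at each $e\cap e^*$ with unstable manifold $e$ and stable manifold $e^*$. On fat vertices the flow is stationary. Put
\[ F_t=\phi_t\circ f\circ\phi_t,\qquad t\ge0. \]
The flow preserves $U$ and $S$ and fixes $P$. By (c), $\phi_{-t}$ on $U$ and $\phi_t$ on $S$ raise the level by at most a fixed factor less than $\sqrt2$. So $F_t^{-1}$ contracts $U$ to $P$, $F_t$ contracts $S$ to $P$, and the points of $P$ remain saddles. Thus $F_t$ is an isotopy relative to $T$.

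The rest is the argument of \cite{Sm,SS}. For large $t$, small neighbourhoods of the vertices of $G$ are mapped into one another by $F_t$, and those of the vertices of $H$ by $F_t^{-1}$. If $x$ and $F_t(x)$ lie in none of them, then $\phi_t(x)$ is close to both $G$ and $f^{-1}(H)$, hence to a crossing counted by $A$.

The remaining orbits therefore stay in small squares around the saddles. By transversality, the square on $a$ is stretched hyperbolically across the square on $b$ in $A_{ab}$ strips, so these orbits form the subshift of $A$. Periodic vertices that are not fat give sinks and sources. Inside the periodic fat vertices, which miss $T$, insert the model of Theorem~\ref{thm:NT}.
\end{proof}

\subsection{The collar}\label{sec:collar}

Let $K$ be a thin neighbourhood of $U$, with one disc for each component. A \emph{tie} is a short arc across $K$. Take a tie along the stable manifold at each point of $U\cap S$, one at the base of each stub, and one just beyond each pin that is not a tip. Here ``beyond'' means further from $P$. Put
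\[ H=\partial K\cup(\text{ties})\cup(\Sigma\setminus K). \]
The faces of $H$ are the pieces, less $K$, and the \emph{cells} into which the ties cut $K$. Place the vertex of a cell at its pin if it has one, and otherwise on $U$ just before its further tie.

The dual graph $G$ consists of $\Gamma$, of $U$, and of one \emph{connector} for each edge of $\partial K$. A connector starts at the vertex of a cell, runs closely along $U$, turns away from $U$, and goes to the vertex of a piece. The connectors next to a pin turn away at once and stay in the core. We choose the parts away from $U$ first, then $K$ very thin, then the runs along $U$ closer still. Let $A_0$ be the matrix of crossings of $f(G)$ with $H$.

\begin{lemma}\label{lem:collar}
Under $A_0$, the edges of $\Gamma$ map to edges of $\Gamma$ with matrix $B$. The submatrix on the other edges has spectral radius at most $1$.
\end{lemma}

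\begin{proof}
Since $f(\Gamma)$ misses $U$, it misses $K$. The curve $f(U)$ crosses each tie once, and crosses $\partial K$ only at tips. Away from tips, the image of a connector crosses $\partial K$ at most once, where it turns away. The image of a connector at a tip crosses no tie, and crosses $\partial K$ at most once, at a tip.

List first the connectors not at tips, then the edges of $U$, then the connectors at tips. The submatrix is block triangular, and each diagonal block has all row sums or all column sums at most $1$.
\end{proof}

Let each control edge cross its segment close to the end nearer to $P$. Then condition (c) holds except on the \emph{initial} segments, those with an end at a point $p\in P$. These segments are permuted by $f$, in the sense that each $f(s)$ lies in an initial segment $s'$.

For each initial segment $s$, let its dual edge $e_s$ cross it at level $\delta$. Take $\delta$ so small that no other part of $f(G)$ meets these segments at levels in $(0,\delta]$. Given $n\ge0$, make two changes.
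\begin{itemize}
\item Add to $K$ a thin \emph{finger} along $s$, from $p$ up to level $0.9\cdot2^{-n}\delta$.
\item Add vertices of $H$ on $s$ at the levels $0.9\cdot2^{-i}\delta$, for $0\le i<n$.
\end{itemize}
The dual edges crossing $s$ outside $K$ are now $e_s=e_s^0,e_s^1,\dots,e_s^n$. They have the same endpoints, and we draw $e_s^i$ close to $s$, crossing it at level $2^{-i}\delta$. Lemma~\ref{lem:fit} now applies.

The new matrix $A_n$ differs from $A_0$ only in that the transition $e_s\to e_{s'}$ is replaced by
\begin{equation}\label{eq:delay}
e_s^i\to e_{s'}^{i+1}\quad(0\le i<n),\qquad e_s^n\to d_{s'}.
\end{equation}
Here $d_{s'}$ is the path of three edges that records the crossing of the finger: a connector, the edge of $U$ through $f(p)$, and another connector. To keep the notation apart, we write $A$ for the matrix with a finger and $n=0$.

\section{Entropy-minimising diffeomorphisms}

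We can now prove the main theorem of \cite{C05}.

\begin{main}[Collins]
Let $[f;T]$ be a well-formed trellis type.
\begin{enumerate}
\item For every $\epsilon>0$, the type contains a uniformly hyperbolic diffeomorphism with entropy less than $\hniel+\epsilon$.
\item If some map isotopic to $f$ relative to $T$ has all its extensions minimal, the type contains a uniformly hyperbolic diffeomorphism with entropy $\hniel$.
\item If the type is irreducible and a map in it has entropy $\hniel$, then every extension by that map is minimal.
\end{enumerate}
\end{main}

In part 3 we follow \cite{C05} in considering only transverse extensions. Nothing is assumed about the rest of the tangle.

\subsection{Existence of entropy minimisers}\label{sec:exact}

\begin{proof}[Proof of part 2]
Let $f$ be the given map. It has the following property.
\begin{itemize}
\item[(T)] Every disc bounded by an arc of $W^U$ and an arc of $W^S$ contains a marked point.
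\end{itemize}
Otherwise, take an extension that contains the two sides and has no end in the disc. This is possible because a branch meeting $W^S$ returns arbitrarily near $P$. An innermost bigon in the disc would be unmarked.

Call a branch at $p\in P$ \emph{active} if it contains a marked point other than $p$. Call a side of the unstable manifold of $p$ active if the stable branch on that side is. By the Lambda lemma, $W^U$ accumulates on this manifold from each active side. Likewise $W^S$ accumulates on the stable manifold of $p$ from the side of each active unstable branch.

\emph{Choice of pins.} Consider a quadrant at $p$ between two active branches. Follow the stable branch until $U^0$ first leaves it on the side of the quadrant. This stable arc and a nearby arc of $W^S$ are the left and right sides of a thin rectangle $D$, with $p$ at its lower left corner. The top and bottom of $D$ lie in $U^0$, and its interior misses $U^0\cup S$. Stubs may protrude from its left side.

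Let $Y$ consist of the tips and the points of $U^0$ at the levels $2^k\eta$, $k\ge0$, with $\eta$ chosen so that these points miss $W^S$. Make the rectangles so thin that they do not overlap, that no pin lies on a top, and that no bottom meets $S$ except at $p$. Then divide $\eta$ by a power of $2$, so that the bottom of each $D$ contains a first pin $x_D$. Apply Section~\ref{sec:graph} with $N$ so large that the left and right sides of the rectangles lie in $S_N$.

Property (T) has two consequences.
\begin{itemize}
\item[(A)] No arc cuts off a disc along an active side of $U^0$. A nearby arc of $W^U$ would cut an unmarked disc from it.
\item[(B)] No arc of $W^U$ in $D$ has both ends on the left side. A nearby arc of $W^S$ would cut an unmarked disc from it.
\end{itemize}
By (A), the arcs in $D$ that end on the bottom run to the top. Delete from $\Sigma$ those ending between $p$ and $x_D$, and call the result $\Sigma'$. The pieces they separated merge into one, whose vertex we take to be the one at $x_D$. Prolong to this vertex the edges that enter through the left side of $D$, and any connectors from tips in $D$. This gives a graph $\Gamma'$ with map $g'$ and matrix $B'$.

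\emph{Tracks.} The \emph{track} of a path in $X$ is the edge path in $\Gamma$, or in $\Gamma'$, that crosses the same members of $\Sigma$, or of $\Sigma'$. Let $\gamma$ be a path in $W^U$ with ends on $S$, taken on an active side wherever it runs along $U$. We claim that
\begin{equation}\label{eq:track}
\text{the track of $f(\gamma)$ is the image of the track of $\gamma$.}
\end{equation}
It suffices to show that $\gamma$ and its track cross the same arcs of $S_{N+1}$ in the same order. In passing through a piece of $\Sigma$, the track crosses just the arcs that separate the core from the sides of entry and exit. To do otherwise, $\gamma$ would have to form a bigon with an arc away from the core, and hence away from the tips. This is excluded by (T) off $U$, and by (A) along $U$.

For $\Sigma'$ we add (B), which shows that $\gamma$ does not turn back before crossing the deleted arcs. Since pins adjoin cores, \eqref{eq:track} also holds for paths that begin and end with connectors at pins. (A prolonged connector crosses the same arcs as the prolonged edges beside it.)

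\emph{The matrix $B'$.} Let $\gamma$ be an arc of $W^U$ running from $p$ along the bottom of $D$ and on to a point of $S\setminus U$. By \eqref{eq:track}, the tracks of $f^k(\gamma)$ in $\Gamma'$ and $\Gamma$ are obtained by iterating $g'$ and $g$. The first is no longer than the second, because $\Sigma'\subset\Sigma$. So the $g'$-iterates of the half-edge prolonged from $p$ through $D$ have growth rate at most $\log\lambda$.

Every transition of $B'$ that is not one of $B$ comes from a prolongation, and so leads to an edge in the image of such a half-edge. Each irreducible block of $B'$ therefore has spectral radius at most $\lambda$.

\emph{The matrix $A$.} Carry out Section~\ref{sec:collar} for $\Sigma'$ and $\Gamma'$, with $n=0$. A \emph{detour} is a path that descends a connector at a pin, follows an active side of $U$, and ascends a connector at a pin on that side. A tip counts as lying on both sides.

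On the side of an initial segment $s$, no other member of $\Sigma'$ ends between $p$ and the first pin in either direction. So the path $d_s$ in \eqref{eq:delay} is a detour with track $e_s$. Thus the image in $G$ of an edge $e$ of $\Gamma'$ is $g'(e)$, with at most one edge replaced by a detour.

The image of a detour crosses $\partial K$ only at pins. By \eqref{eq:track}, it is the $g'$-image of its track, with some subpaths replaced by detours. By induction, the $k$th image of $e$ is $(g')^k(e)$ with some subpaths replaced by detours. Hence
\[ (A^k)_{ee}\le\bigl((B')^k\bigr)_{ee}\qquad\text{for all edges $e$ of $\Gamma'$.} \]
So an irreducible block of $A$ that contains an edge of $\Gamma'$ has spectral radius at most $\lambda$. By Lemma~\ref{lem:collar}, any other block has spectral radius at most $1$.

Lemma~\ref{lem:fit} gives a uniformly hyperbolic $F$ in the type with $\htop(F)\le\log\lambda$. By Lemma~\ref{lem:nielsen} and \eqref{eq:lower}, $\htop(F)=\hniel$.
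\end{proof}

\subsection{Approximate entropy minimisers}

\begin{proof}[Proof of part 1]
Let $Y$ be the set of tips, and fix $\mu>\lambda$. By Lemma~\ref{lem:collar}, $\rho(A_0)<\mu$. So there are positive lengths $l$ on the edges of $G$ with $A_0l\le\mu l$. Put $L=3\max l$, which bounds the length of each $d_s$, and set
\[ l(e_s^i)=L\mu^{\,i-n-1}\qquad(1\le i\le n). \]
Each $e_s^i$ is parallel to a control edge, so \eqref{eq:delay} gives its whole image. For $i\ge1$ this image has length at most $\mu\,l(e_s^i)$. The image of $e_s^0$ has length $L\mu^{-n}$, which is at most $\mu\,l(e_s^0)$ when $n$ is large. The other edges are unaffected.

Thus $\rho(A_n)\le\mu$, and Lemma~\ref{lem:fit} gives a model with entropy at most $\log\mu$. By Lemma~\ref{lem:nielsen}, this is less than $\hniel+\epsilon$ when $\mu$ is close to $\lambda$.
\end{proof}

Letting $\mu\to\lambda$ and using \eqref{eq:lower}, we also obtain $\hniel=\log\lambda$.

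\subsection{Non-existence of entropy minimisers}

\begin{proof}[Proof of part 3]
Suppose that $f$ has a transverse extension with an unmarked bigon $\Delta$. We show that $\htop(f)>\hniel$.

By (I2) and the Lambda lemma, $f$ has a topological homoclinic crossing, and such a crossing forces positive entropy \cite{BW}. So we may assume $\lambda>1$. Construct $\Gamma$ and $g$ from some map isotopic to $f$ relative to $T$. By (I1), $\lambda=\rho(B)$. Choose weights $w\ge0$ on the edges, not all zero, with $Bw=\lambda w$. Control edges have weight zero.

\emph{Links.} Work in the universal cover of $X$. Call the lifts of stable segments \emph{walls}, and the closures of the complementary components \emph{chambers}. A \emph{link} is a path in one chamber that joins two different walls. Its weight $|\gamma|$ is the sum of $w$ over the lifts of members of $\Sigma$ that separate these walls.

Each chamber between the end walls of $f(\gamma)$ contains a \emph{child} of $\gamma$. This is the link obtained from the passage of $f(\gamma)$ across the chamber by replacing every excursion beyond a wall with an arc in that wall. Weights depend only on homotopy classes, so by Lemma~\ref{lem:graph}(ii) the children have total weight $\lambda|\gamma|$. By Lemma~\ref{lem:graph}(i), descendants of generation $N$ or later have weight at most a constant $c_1$. Positive weights are at least a constant $c_0>0$.

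Cutting a long iterate of a weighted edge at its control edges gives a link of positive weight. A weighted arc that separates its end walls also separates the ends of an unstable side of the chamber, so that side has positive weight. The descendants of the side consist of arcs in $W^U$ and in walls, and their total weight is unbounded. Only finitely many components of $W^U\setminus S$ meet $U$. So the closure $\alpha$ of some component is disjoint from $U$ and is a link of positive weight. We enlarge $c_1$ so that $|\alpha|\le c_1$.

Say that a path \emph{runs along} an arc if it crosses a prescribed thin rectangle around the arc from end to end. Each side of a wall corresponds under forward iteration to an orbit of unstable branches. Call the side \emph{live} if these branches cross $W^S$. By (I2) every wall has a live side, and repeated use of the topological Lambda lemma gives the following.
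\begin{itemize}
\item[(L)] Let $I\subset W^U$ be a compact arc. Any path that starts on a live side of a wall and reaches a given distance from it has a subpath whose iterate runs along $I$, within a time independent of the path.
\end{itemize}
This applies in particular to links, since distinct walls are a definite distance apart.

\emph{Positioning the bigon.} No iterate $f^k(\Delta)$ meets both $S$ and $U^0$. For $k\le0$, if $S$ meets it then $S$ contains its stable side. The curve $U^0$ can then neither meet that side, nor cross the other side, nor end in the disc. The case $k\ge0$ is symmetric.

Replace $\Delta$ by its first iterate that meets $S$. With the stubs short enough, $\Delta$ then has a disc neighbourhood $E$ that misses $U\cup f(S)$.

By (I2) and the Lambda lemma, further arcs of $W^U$ and $W^S$ run along the two sides of $\Delta$, slightly prolonged. Let $u$ be the outer of the two unstable arcs, and $\sigma$ the outer of the two stable arcs. They enclose an open set $O\subset E$, with $\partial O\subset u\cup\sigma$, in which the two inner arcs cross. Fix a compact arc $I\subset O\cap W^U$ that crosses $W^S$, with its thin rectangle inside $O$.

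\emph{An extra descendant.} Let $\gamma$ be a link made of arcs in $W^U$ and in walls, with $0<|\gamma|\le c_1$. Its descendants soon have total weight above $c_1$. So within a bounded time two children of one parent leave a common wall on opposite sides, and one of these sides is live. By (L), a subpath runs along $I$ at some bounded time $t\ge1$. It crosses $W^S$ there, so by (L) again a smaller subpath runs along $\alpha$ at a bounded later time.

Adding two short arcs at its ends makes the last path a link homotopic to $\alpha$. Fix $j\ge N$ with $\lambda^j|\alpha|>2c_1$. If the added arcs are short enough, they stay beside the end walls for $j$ steps and affect at most two descendants of generation $j$. So some other descendant has positive weight. We call it the \emph{extra} link. Its points off the walls were in the rectangle around $I$ at time $t$.

We keep the ordinary descendants of $\gamma$ out of $O$ at time $t$. At that time, before children are taken, the paths consist of arcs in $W^U$ and in $f(S)$. They can enter and leave $O$ only through $\sigma$. Replace each passage through $O$ by an arc of $\sigma$. This is a homotopy in $E$, so no weight changes.

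Continue all lines of descent, the extra one included, to a fixed time $m$. Take $m$ so large that the inserted arcs have been mapped into $S$ and that at least $N$ further generations have passed. Discard links of weight zero. We obtain links of the same kind as $\gamma$, with total weight at least
\[ \lambda^m|\gamma|+c_0\ge\mu^m|\gamma|,\qquad\text{where }\mu^m=\lambda^m+c_0/c_1 . \]

\emph{Counting orbits.} Start from $\alpha$ and repeat. At each time $n$ divisible by $m$ we have at least $\mu^n|\alpha|/c_1$ links. Choose on each a point off the walls. It is $f^n(x)$ for some $x\in\alpha$ whose orbit has followed the line of descent.

If two lines first part at an extra link, then at some time one orbit is in the rectangle around $I$ and the other is outside $O$. These orbits are separated by a fixed distance. Any other two lines visit different sequences of chambers.

Fix $k$, and consider a set of these orbits that stay within a small distance of one another in $X$ up to time $n$. Their lifts start close together on $\alpha$, and so stay close. The lifts can lie in different chambers only when they are near one wall, and then they lie in just two. If the distance is small enough, each then stays on its own side of the images of that wall for the next $k$ steps. So the set contains at most $2^{1+n/k}$ sequences of chambers, and hence at most that many of our orbits.

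The entropy of $f$ on $X$ is therefore at least $\log\mu-(\log2)/k$ for every $k$. The gluing map $X\to M$ is at most two-to-one, and a finite-to-one factor has the same entropy \cite{Bow}. Hence $\htop(f)\ge\log\mu>\log\lambda=\hniel$.
\end{proof}

\end{document}
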